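# Motion of Curves and the Classification of Integrable Spin Equations in (2+1) Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the isotropic spin equations in (2+1) dimensions that have a nondegenerate exchange term and any number of scalar fields fixed by linear spatial constraints, with arbitrary first order invariants as sources. One higher symmetry, a complete family of integrals of motion and formal linearizability are shown to be equivalent. Exactly five equations have these properties: Myrzakulov I, Myrzakulov III and three real forms of the Ishimori equation. In three or more space dimensions there are none. With nonlinear constraints we obtain a further integrable equation, which deforms the Ishimori equation and has both Myrzakulov equations as limits.

PACS Numbers: 02.30.Ik, 02.30.Jr, 75.10.Hk, 02.40.Hw

Moving space curves have been a source of soliton equations since vortex filaments [1] and the Heisenberg spin chain [2] were mapped to the nonlinear Schrödinger equation. Lakshmanan, Myrzakulov, Vijayalakshmi and Danlybaeva [3] carried this idea to (2+1) dimensions. They attached a triad of linear equations and two conserved integrals to a moving family of curves. They also related the Myrzakulov equations M-I and M-III and the Ishimori equation [4] to the Zakharov, Strachan and Davey-Stewartson equations. Gauge equivalences, Lax pairs, hierarchies and further examples can be found in [5-9].

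Two questions remained open in [3]: whether the triad implies integrability, and what scalar fields the Heisenberg ferromagnet needs in order to be linearizable. The later work known to us supplies examples but no converse. The closest classifications concern equations of Davey-Stewartson type. They are due to Shul'man [10], by the resonance method of Zakharov and Schulman [11], and to Huard and Novikov [12], through dispersionless limits. Here we answer both questions for a class of spin equations that contains arbitrary functions. We use the resonance method in the symbolic form of the symmetry approach [13,14]. As usual in that approach, all series are formal and no convergence is asserted.

Following [3], we identify the spin $\mathbf S(x,y,t)$ with the unit tangent $\vec e_1$ of a curve whose trihedral obeys

$$\vec e_{jx}=(\tau\vec e_1+\kappa\vec e_3)\wedge\vec e_j,\qquad \vec e_{jy}=(\gamma_1\vec e_1+\gamma_2\vec e_2+\gamma_3\vec e_3)\wedge\vec e_j. \tag{1}$$

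The compatibility of Eqs. (1) makes $\kappa\gamma_2$ and $\tau\gamma_2$ divergences, whatever the law of motion. Their integrals, the invariants $K_1,K_2$ of [3], therefore cannot detect integrability. The first order invariants of the spin field are

$$E=\mathbf S_x^2=\kappa^2,\quad F=\mathbf S_x\cdot\mathbf S_y=\kappa\gamma_3,\quad G=\mathbf S_y^2=\gamma_2^2+\gamma_3^2,\quad \rho=\mathbf S\cdot(\mathbf S_x\wedge\mathbf S_y)=-\kappa\gamma_2. \tag{2}$$

We consider all equations

$$\mathbf S_t=\mathbf S\wedge A^{ij}\partial_i\partial_j\mathbf S+v^i\partial_i\mathbf S+\tilde v^i\,\mathbf S\wedge\partial_i\mathbf S . \tag{3}$$

Here $A$ is a constant, real, nondegenerate symmetric matrix. Each $v^i,\tilde v^i$ is a finite sum of terms $R(\partial_x,\partial_y)\,g(E,F,G,\rho)$, where $R$ is any real rational function and $g$ is any real power series without constant term. All four examples of [3] have this form, once a constant drift is removed by passing to a moving frame.

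Put $w=(S_1+iS_2)/(1+S_3)$ and $\mathbf v=v+i\tilde v$. Then Eq. (3) reads

$$w_t=iA^{ij}\Big(\partial_i\partial_jw-\frac{2\bar w\,\partial_iw\,\partial_jw}{1+w\bar w}\Big)+\mathbf v\cdot\nabla w. \tag{4}$$

We describe a power series in $w,\bar w$ by its *kernels*. Substitute a sum of waves $e^{ik\cdot x}$ for $w$ and a sum of waves $e^{-il\cdot x}$ for $\bar w$; the kernel is the coefficient of the product of all the waves. Kernels are rational functions of the wave vectors, which may be complex. The operator $R(\nabla)$ multiplies a kernel by $R(iK)$, where $K=\sum k-\sum l$.

Flows and transformations are taken to commute with phase rotations of $w$. Their term of *order* $j$ then has $j+1$ vectors $k$ and $j$ vectors $l$. The term of order $j$ of a phase invariant integral has the additional vector $l_{j+1}=K$. Write $A(k,k')=A^{ij}k_ik'_j$ and $A(k)=A(k,k)$, and let

$$\Omega_j=A(K)-\sum_{i\le j+1}A(k_i)+\sum_{i\le j}A(l_i),\qquad j\ge1. \tag{5}$$

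This quadratic form has rank $4j$ and so is irreducible. A series is called *regular* if, for each $j$, its kernel of order $j$ has no pole on $\Omega_j=0$. This is a weak requirement. It allows all expressions built from products and arbitrarily nested operators $R(\nabla)$, including the quasi-local functions of [13].

**Theorem 1.** For an equation of the form (3) the following are equivalent.

(i) It commutes with a regular flow $w_s=-if(-i\nabla)w+\cdots$ for one real polynomial $f(k)$ that is not a linear combination of $1$, the components of $k$, and $A(k)$.

(ii) For every real polynomial $f$ it has a regular integral of motion $I_f=\iint\bar w\,f(-i\nabla)w\,dxdy+\cdots$.

(iii) It is linearizable: some regular series $z=w+\cdots$ satisfies $z_t=iA^{ij}\partial_i\partial_jz$.

(iv) A real linear change of $(x,y)$ and a rescaling of $t$ bring it to one of the five equations

$$\mathbf S_t=\mathbf S\wedge(\mathbf S_{xx}+\sigma^2\mathbf S_{yy})+u_y\mathbf S_x+u_x\mathbf S_y,\qquad u_{xx}-\sigma^2u_{yy}=-2\sigma^2\rho,\qquad\sigma^2=\pm1, \tag{6}$$

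$$\mathbf S_t=\mathbf S\wedge(\mathbf S_{xx}-\mathbf S_{yy})+u_x\mathbf S_x+u_y\mathbf S_y,\qquad u_{xy}=\rho, \tag{7}$$

$$\mathbf S_t=\mathbf S\wedge\mathbf S_{xy}+u\mathbf S_x,\qquad u_x=-\rho+\epsilon E_y,\qquad\epsilon=0,1. \tag{8}$$

Equations (6) are the Ishimori equations. Equation (7) is their third real form and belongs to the M-IX family [7]. Equation (8) is M-I for $\epsilon=0$ and M-III for $\epsilon\ne0$; every nonzero $\epsilon$ can be scaled to $1$.

Proof: We make four general steps, and then treat the resulting cases under A), B) and C).

*Step 1: equivalence of (i), (ii) and (iii).* There is a unique series $w=z+\sum N_j$ that takes solutions of the linear equation to solutions of (4). Its kernels obey $\Omega_jN_j=T_j$, where $iT_j$ is the kernel of the nonlinear part of (4) evaluated on the lower order terms. Let $z=w+\sum Z_j$ be its inverse.

A kernel of order less than $j$ depends on at most $4j-2$ linear forms, so substitutions in it cannot create a pole on $\Omega_j=0$. Hence $Z_j+N_j$ is regular. Thus (iii) holds exactly when every $T_j$ vanishes on $\Omega_j=0$.

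In the variable $z$, commuting flows are linear and integrals are quadratic, because their higher kernels are annihilated by $\Omega_j$. Up to regular terms, the kernel of the flow in (i) is therefore $i\Omega_j^fN_j$, where $\Omega_j^f$ is (5) with $f$ in place of $A$.

Suppose that $\Omega_j$ divides $\Omega_j^f$. Setting $k_{i+1}=l_i$ for $i\ge2$ gives

$$f(l+p+q)-f(l+p)-f(l+q)+f(l)=0\quad\text{whenever }A(p,q)=0.$$

The Hessian of $f$ is then a scalar function times $A$. Symmetry of the third derivatives makes this function constant, which (i) excludes. So (i) is equivalent to (iii).

Up to regular terms, the kernel of $I_f$ is a sum of $2j+2$ copies of $Z_j$ or $\bar Z_j$, each multiplied by the value of $f$ at a different wave vector. These vectors are distinct at a generic point of $\Omega_j=0$, so the values of $f$ are independent. So (ii) is equivalent to (iii).

*Step 2: four waves.* Assume (iii), and write $T=T_1$, $N=N_1$, $p=k_1-l$, $q=k_2-l$. Let $V(p,l)$ and $\tilde V(p,l)$ be the quadratic kernels of $\mathbf v$ and $\bar{\mathbf v}$ for the waves $k=l+p$ and $l$. They are bilinear in $(k,l)$, with coefficients rational in $p$. For real arguments $\tilde V(p,l)=\overline{V(-p,l+p)}$. From (4),

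$$T(k_1,k_2,l)=4A(k_1,k_2)+V(p,l)\cdot k_2+V(q,l)\cdot k_1=2A(p,q)\,N. \tag{9}$$

Since $V$ vanishes at $l=0$ and at $k=0$,

$$N|_{l=0}=2,\qquad N|_{k_1=0}=0. \tag{10}$$

Let $d(p)$ be the least common denominator of $V$. Regularity means that $d(p)d(q)N$ is a polynomial. If $V$ were a polynomial, it would have no terms of degree below two. Then $A(p,q)$ would divide $A(k_1,k_2)$, which is false. So $V$ has poles.

Let $p$ be a generic point of a component of $d=0$, and let $p^\perp$ be its $A$-orthogonal complement. Suppose $d$ does not vanish identically on $p^\perp$. Then the polynomial $P_0=d\,V$ satisfies $P_0(p,l)\cdot(l+q)=0$ for all $q\in p^\perp$, by (9). For generic $l$ the vectors $l+q$ span the whole space. So $P_0$ vanishes on the component, contrary to the choice of $d$.

Thus $p^\perp$ is one of the finitely many components of $d=0$. It follows that all components are lines through the origin, and that the orthogonal of a pole line is a pole line.

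*Step 3: six waves.* Let $C$ be a pole line, with equation $\ell=0$, and let $\nu$ be the larger of the orders of the poles of $V$ and $\tilde V$ on it. For $n\in C$, let $r$ and $\tilde r$ be the values of $\ell(n)^\nu V(n,m)$ and $\ell(n)^\nu\tilde V(n,m)$.

Consider $T_2$ for the waves $k_1,k_2,m+n$ in $w$ and $l,m$ in $\bar w$. Keep the notation $K=k_1+k_2-l$. The resonance $\Omega_2=0$ is

$$A(n,m-K)=A(p,q). \tag{11}$$

Apart from the quintic term of (4), $T_2$ is a sum of products of $T$ with $N$ or $\bar N$. The terms containing $V(n,m)$ or $\tilde V(n,m)$ are

$$(V\cdot K)\,N+\frac{(V\cdot k_1)\,T(k_1+n,k_2,l)}{2A(n,k_1-m)}+\frac{(V\cdot k_2)\,T(k_1,k_2+n,l)}{2A(n,k_2-m)}+\frac{(\tilde V\cdot l)\,T(k_1,k_2,l-n)}{2A(n,m+n-l)}.$$

No other term is singular on the hyperplane $n\in C$. On that hyperplane $\Omega_2$ has rank at least six, while each remaining factor in a denominator is a nonzero polynomial in at most four linear forms. We may therefore multiply $T_2=0$ by $\ell(n)^\nu$ and put $n\in C$. Using (9) and (11), we obtain

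$$(r\cdot K)N(k_1,k_2,l)-(r\cdot k_1)N(k_1+n,k_2,l)-(r\cdot k_2)N(k_1,k_2+n,l)+(\tilde r\cdot l)N(k_1,k_2,l-n)=0. \tag{12}$$

Here $n\in C$ and $k_1,k_2,l$ are free, and $m$ runs over the line (11). If $r\equiv0$, then (12) gives $\tilde r\equiv0$. So $r\not\equiv0$.

Suppose there is a second pole line $C'$, on which $V$ has leading coefficient $r'=r'(p,l)$. The leading coefficient of (12) at $p\in C'$ gives

$$(r\cdot K)(r'\cdot k_2)\,A(p,q+n)=(r\cdot k_2)\big(r'\cdot(k_2+n)\big)A(p,q).$$

Take $q\in p^\perp$, so that $K\in m+n^\perp$ and $k_2\in l+p^\perp$. By the spanning argument of Step 2, neither $r\cdot K$ nor $r'\cdot k_2$ vanishes identically. Hence $A(p,n)=0$.

The identity now reduces to $(r\cdot p)(r'\cdot k_2)=(r'\cdot n)(r\cdot k_2)$ on the line $A(n+p,k_2)=A(n,m)+A(p,l)$. This line generically misses the origin, so $(r\cdot p)\,r'=(r'\cdot n)\,r$. Multiplying by $n$ gives $(r'\cdot n)\,\big(r\cdot(p-n)\big)=0$. As $r\ne0$ does not depend on $p$, we conclude that

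$$A(p,n)=0,\qquad r'\cdot n=0,\qquad r\cdot p=0\qquad(n\in C,\ p\in C'). \tag{13}$$

Only two cases remain: two orthogonal pole lines, or one pole line orthogonal to itself.

*Step 4: $A$ and $T$ determine the equation.* Take two linearizable equations (3) with the same $A$ and $T$, and put $\psi=\nabla w/(1+w\bar w)$. The difference of their fields $\mathbf v$ is a sum

$$\sum_{j\ge1}M_j(-i\nabla)[\psi,\dots,\psi;\bar\psi,\dots,\bar\psi].$$

Here $M_j(P)$ is a vector valued multilinear form, symmetric in each of two groups of $j$ arguments and rational in $P$. The lowest kernel that it contributes to (4) is proportional to

$$R_j=\sum_ik_i\cdot M_j(K-k_i)[k_1,\dots,\widehat{k_i},\dots,k_{j+1};l_1,\dots,l_j].$$

We show by induction that $M_j$ is constant and $R_j\equiv0$. Then $M_j$ contributes nothing to (4).

For $j=1$ we have $R_1\equiv0$ by assumption. Its two summands must then be bilinear and antisymmetric in $k_1,k_2$, so they equal $\pm h(l)\det(k_1,k_2)$. Since $V$ is at most quadratic in $l$ and vanishes at $l=0$, the function $h$ is linear. The values $M_1(p)[l+p;l]$ determine $M_1(p)$, so $M_1$ is constant.

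For $j\ge2$ the two equations agree below order $j$, so $R_j$ vanishes on $\Omega_j=0$. Put $l_{1,2}=L\pm L'$ and fix everything except $L'$. Then $R_j$ is a symmetric bilinear form in $l_1,l_2$, and the resonance is a conic $A(L')=\text{const}\ne0$. Vanishing on this conic forces the form to be a multiple of $A$. The multiple is zero, because $A(l_1,l_2)\neq0$ generically. Thus $R_j=0$ with $K$ treated as an independent vector.

Replacing $k_1$ by $sk_1$ shows that $k_1\cdot M_j(K-sk_1)$ does not depend on $s$. This is Killing's equation in the plane, so $k\cdot M_j(P)=k\cdot M_j(0)+\det(P,k)M'$. Setting all the $k_i$ equal in $R_j=0$ gives $M'=0$, which completes the induction.

In what follows we write $k_i=(\xi_i,\eta_i)$, $p=(a,\alpha)$, $q=(b,\beta)$ and $l=(c,\gamma)$.

**A) The Ishimori equations**

Suppose there are two pole lines. In suitable, possibly complex, coordinates they are the axes, and $A=A_1\xi^2+A_2\eta^2$. Take $n=(s,0)$. By (13), $r=(r^x,0)$ and $r'=(0,r'^y)$. The leading coefficient of (12) at $p'=p+n\in C'$ gives

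$$\big(r\cdot(l-n)\big)\,r'^y(p',l)=(\tilde r\cdot l)\,r'^y(p',l-n).$$

The variables $n,m,p',l$ are independent here, since (11) can be solved for $k_2$. The terms of highest degree in $l$ give $\tilde r=r$. It then follows that $r'^y/c$ does not depend on $c$. Equation (12) becomes

$$(\xi_1+\xi_2-c)N=\xi_1N|_{\xi_1\to\xi_1+s}+\xi_2N|_{\xi_2\to\xi_2+s}-cN|_{c\to c-s}. \tag{14}$$

The same identity holds in the $y$ components. Differentiating at $s=0$ shows that $N$ is homogeneous of degree zero in the $x$ components and in the $y$ components separately.

By (9), the leading term of $N$ at $a=0$ is $a^{-\nu'}c\,g(\alpha,\gamma)\,\eta_2/\beta$ for some $\nu'$ and $g$. Homogeneity gives $\nu'=1$. The residue of the $y$ version of (14) at $a=\beta=0$ gives $g(\alpha+s,\gamma)=g(\alpha,\gamma)$. Being homogeneous of degree zero, $g$ is constant.

In the same way, the pole at $\beta=0$ is simple with residue $g'\gamma\xi_1/a$. The double residue at $a=\beta=0$ gives $g'=g$. Put

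$$N_I=\frac{\xi_1\eta_2}{a\beta}+\frac{\xi_2\eta_1}{b\alpha}. \tag{15}$$

By the symmetry in $k_1,k_2$, the difference $N-gN_I$ has no poles. It has degree zero, so it is constant. Conditions (10) now give $N=N_I$.

The quadratic kernel of $\rho$ is $-2i(c\alpha-\gamma a)$. Substitution in (9) shows that $N_I$ belongs to the equation

$$\mathbf S_t=A_1(\mathbf S\wedge\mathbf S_{xx}+u_x\mathbf S_x)+A_2(\mathbf S\wedge\mathbf S_{yy}-u_y\mathbf S_y),\qquad u_{xy}=\rho. \tag{16}$$

In arbitrary linear coordinates its velocity is

$$v=2AJB\nabla u,\qquad B^{ij}\partial_i\partial_ju=\rho,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$

where $B$ is a quadratic form vanishing on the pole lines. The pole lines of $\tilde V$ are conjugate to those of $V$, and $\tilde r=r$ on each line. So $B$ can be chosen real.

If $B$ is indefinite, we may take $B=\xi\eta$ and $A=\xi^2\pm\eta^2$. The lower sign gives (7), and the upper sign gives (6) with $\sigma^2=1$ after a rotation. If $B=\xi^2+\eta^2$, orthogonality makes $A$ traceless, and we get (6) with $\sigma^2=-1$.

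We next show that (16) is linearizable, using a frame version of the known linear problem [4,5]. We treat $w,\bar w$ as independent, so complex coordinates are allowed. The frame $\mathbf e_+=(1,w)/\sqrt{1+w\bar w}$, $\mathbf e_-=(-\bar w,1)/\sqrt{1+w\bar w}$ satisfies

$$\partial_\mu\mathbf e_+=i\omega_\mu\mathbf e_++\psi_\mu\mathbf e_-,\qquad\partial_\mu\mathbf e_-=-\bar\psi_\mu\mathbf e_+-i\omega_\mu\mathbf e_-, \tag{17}$$

where $\mu=0,1,2$ stands for $t,x,y$. We have

$$\rho=-2i(\bar\psi_1\psi_2-\bar\psi_2\psi_1)=2(\partial_x\omega_2-\partial_y\omega_1).$$

Consider the linear problem

$$\Phi_x=P\,\mathbf e_+,\qquad\Phi_y=Q\,\mathbf e_-, \tag{18}$$

and the operator

$$\mathcal B\Phi=A_1\big[(u_xP-iD_1P)\mathbf e_++i\psi_1P\,\mathbf e_-\big]+A_2\big[i\bar\psi_2Q\,\mathbf e_++(iD_2Q-u_yQ)\mathbf e_-\big].$$

Here $D_\mu=\partial_\mu+ih\omega_\mu$, with $h=-2,2,1,-1$ on $\psi,\bar\psi,P,Q$ respectively. Equations (18) imply $D_2P=-\bar\psi_1Q$ and $D_1Q=\psi_2P$, which is the Dirac system of the Davey-Stewartson equation.

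Let $\Delta=\Phi_t-\mathcal B\Phi$. Using the Dirac system, $[D_1,D_2]=ih\rho/2$ and $u_{xy}=\rho$, we find for the components along $\mathbf e_-$ and $\mathbf e_+$

$$(\Delta_x)_-=P\,\mathcal E,\qquad(\Delta_y)_+=-Q\,\bar{\mathcal E}, \tag{19}$$

$$\mathcal E=\psi_0-A_1(iD_1\psi_1+u_x\psi_1)-A_2(iD_2\psi_2-u_y\psi_2).$$

The expression $\bar{\mathcal E}$ is obtained by $\psi\to\bar\psi$, $i\to-i$. Equation (16) is $\mathcal E=\bar{\mathcal E}=0$.

Now put $\Phi=e^{i\lambda x}(\mu_1,\mu_2)$. Equations (18) have exactly one series solution with constant term $(1,0)$. It is found by iterating

$$\mu_1=1-\partial_y^{-1}(\bar w\mu_{2y}),\qquad\mu_2=(\partial_x+i\lambda)^{-1}\big[w(\partial_x+i\lambda)\mu_1\big].$$

By (19), $\Delta$ solves the same linear problem, and its constant term shows that $\Delta=-iA_1\lambda^2\Phi$. The second component reads

$$\mu_{2t}=-iA_1\lambda^2\mu_2+iA_2\mu_{2yy}+\cdots.$$

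Each omitted term is the product of a series without constant term and $\mu_1$, $\mu_2$ or one of their derivatives. Its poles in $\lambda$ involve only proper subsets of the waves, so it has no pole at $\lambda=-K^x$. Taking the residue there commutes with $\partial_t$, which preserves the total wave vector.

The residue of $\mu_2$, divided by $-K^x$, is thus a series $z=w+\cdots$ with $z_t=i(A_1z_{xx}+A_2z_{yy})$. Its denominators are products of sums of $x$ components or of $y$ components of wave vectors, so it is regular. With Step 4, this settles the case of two pole lines.

**B) The Myrzakulov I and III equations**

Suppose there is one pole line. Choose coordinates in which $A=\xi\eta$ and the line is $\xi=0$. Then $T=(a\beta+b\alpha)N$, and $N$ is a polynomial in $a^{\pm1},b^{\pm1},\alpha,\beta,c,\gamma$. Its leading coefficient at $a=0$ is $\varrho(\alpha,l)\cdot k_2/b$, where $\varrho=r((0,\alpha),l)/\alpha$ is a nonzero polynomial.

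Take $n=(0,s)$ and the leading coefficient of (12) at $a=0$. There (11) fixes $b$ and leaves $\eta_2$ free, so the factor $k_2$ can be dropped. For independent $s,m,\alpha,l$ we get

$$\begin{aligned}\big((\tilde r-r)\cdot l\big)\,\varrho(\alpha+s,l-n)={}&s\,\varrho^y(\alpha,l)\,r+\alpha r^y\big[\varrho(\alpha+s,l)-\varrho(\alpha,l)\big]\\&+(r\cdot l)\big[\varrho(\alpha+s,l)-\varrho(\alpha+s,l-n)\big].\end{aligned}\tag{20}$$

The degree of the right side in $(\alpha,l)$ does not exceed that of $\varrho$. Hence $\tilde r=r$. In particular the pole line is real, and we may take the coordinates real.

Suppose $\varrho^y\neq0$, and let $\varrho_*$ be its part of highest degree $j$ in $(\alpha,\gamma)$. The part of degree $j$ in the $y$ component of (20) gives $(j+1)\,s\,r^y\varrho_*=0$, a contradiction. So $\varrho^y=0$ and $r^y=0$.

We can now cancel $r^x$ in (12). Differentiating at $s=0$ gives

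$$\Sigma N=0,\qquad\Sigma=\xi_1\partial_{\eta_1}+\xi_2\partial_{\eta_2}+c\,\partial_\gamma .$$

Put $H=\Sigma T=2abN$ and $W=\Sigma V+(V^y,0)$. Then

$$H=4\xi_1\xi_2+W(p,l)\cdot k_2+W(q,l)\cdot k_1,\qquad 2T=\Big(\frac\alpha a+\frac\beta b\Big)H. \tag{21}$$

Use $p,q,l$ as variables, and let $W^-(p,l)$ be the part of $W$ with negative powers of $a$. By (9), no monomial of $T$ has negative powers of both $a$ and $b$. So (21) gives

$$\frac a\alpha\,W^-(p,l)\cdot(c,\gamma+\beta)=-\frac b\beta\,W^-(q,l)\cdot(c,\gamma+\alpha).$$

The right side is free of $a$, so $W^-=W_0(\alpha,l)/a$. If $W_0\ne0$, then $\varrho=W_0/2$ by (21), and hence $W_0^y=0$. Setting $\alpha=\beta$ then gives $W_0^x=0$ as well. So $W$ is a polynomial.

The pole of $T$ is therefore simple, and $H|_{a=0}=2\varrho^x(\alpha,l)\,\xi_2$. By (21), $W(q,l)$ is affine in $q$. Since $H$ vanishes at $k_1=0$, it is a symmetric bilinear form in $k_1,k_2$, with coefficients polynomial in $l$. It does not contain $\eta_2$ when $\xi_1=c$, so $H=g(l)\,\xi_1\xi_2$.

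The condition $\Sigma H=0$ shows that $g$ depends only on $c$. As $T$ is at most cubic in $l$ at fixed $p,q$, the polynomial $g$ is affine. With (10) we obtain

$$N=2(1+2\epsilon c)\,\frac{\xi_1\xi_2}{ab} \tag{22}$$

for a constant $\epsilon$. Then $r^x=2s\,m^x(1+2\epsilon m^x)$, and $\tilde r^x$ is the same expression with $\bar\epsilon$. So $\epsilon$ is real.

Substitution in (9) shows that (22) belongs to Eq. (8). By Step 4, it remains only to prove that (8) is linearizable. This follows from the next example.

**C) An equation containing the Ishimori and Myrzakulov equations**

Consider the system

$$\mathbf S_t=A_1\Big[U\,\mathbf S\wedge\Big(\frac{\mathbf S_x}U\Big)_x+\theta\,\mathbf S_x\Big]+A_2\big[\mathbf S\wedge\mathbf S_{yy}+\chi\,\mathbf S_y\big], \tag{23a}$$

$$U_y=-\epsilon\rho,\qquad\theta_y=\rho+\epsilon\Big(\frac FU\Big)_x,\qquad\chi_x=-\rho+\epsilon\Big(\frac EU\Big)_y, \tag{23b}$$

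where $U-1$, $\theta$ and $\chi$ have no constant term. For $\epsilon=0$ it is (16). For $\epsilon\neq0$ its constraints are nonlinear in $U$. Its kernel is $N=(1+2\epsilon c)N_I$, so it is none of the five equations of Theorem 1.

**Theorem 2.** For all real $\epsilon$ and nonzero real $A_1,A_2$, Eq. (23) has the properties (i)-(iii). Equation (8) is a limit of (23) and has the same properties.

Proof: Let $\epsilon\ne0$. Define

$$\zeta=-\frac{2i\epsilon\psi_1}U,\qquad\hat{\mathbf e}_+=\mathbf e_++\zeta\mathbf e_-,\qquad\Phi=e^{i\phi}\mathbf e_+,\qquad\phi=\frac x{2\epsilon}-\partial_y^{-1}\omega_2.$$

Then $\phi_x+\omega_1=U/2\epsilon$. So $\Phi$ solves (18) for the frame $(\hat{\mathbf e}_+,\mathbf e_-)$, with $P=iUe^{i\phi}/2\epsilon$ and $Q=e^{i\phi}\psi_2$.

This frame has determinant one, so (17) and (19) apply to it. It has the same $\bar\psi_\mu$, while $\hat\omega_\mu=\omega_\mu+i\zeta\bar\psi_\mu$. Thus

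$$2\hat\omega_1=2\omega_1+\frac{\epsilon E}U,\qquad2\hat\omega_2=2\omega_2+\frac{\epsilon(F-i\rho)}U.$$

Integrating $\hat u_{xy}=2(\partial_x\hat\omega_2-\partial_y\hat\omega_1)$ with the help of (23b) gives

$$\hat u_x=\theta+\frac{iU_x-\epsilon E}U,\qquad\hat u_y=-\chi+\frac{\epsilon(F-i\rho)}U. \tag{24}$$

Equation (23a) reads

$$\psi_0=A_1\big[iD_1\psi_1+(\theta-iU_x/U)\psi_1\big]+A_2\big[iD_2\psi_2+\chi\psi_2\big]. \tag{25}$$

By (24), its conjugate is exactly $\bar{\mathcal E}=0$ for the new frame. For that frame, (24) also gives

$$\mathcal B\Phi=A_1\Big[i\Phi_{xx}+\Big(\theta-\frac{iU_x}U+\frac U\epsilon\Big)\Phi_x\Big]+A_2e^{i\phi}\big[i\psi_2\bar\psi_2\,\mathbf e_++(iD_2\psi_2+\chi\psi_2)\mathbf e_-\big].$$

In the original frame, the $\mathbf e_-$ component of $\Phi_{xx}$ is $e^{i\phi}(D_1\psi_1+iU\psi_1/\epsilon)$. So (25) says that $\Delta=\Phi_t-\mathcal B\Phi$ equals $\Lambda\Phi$ for a scalar series $\Lambda$. The second identity in (19) gives $\Lambda_y=0$, so $\Lambda$ is constant. The first identity then gives $\mathcal E=0$ for the new frame, because $P$ is invertible.

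The conditions $\mathcal E=\bar{\mathcal E}=0$ are unchanged when the frame vectors are multiplied by reciprocal factors. Hence the pair

$$\hat w=\frac{w+\zeta}{1-\zeta\bar w},\qquad\bar w$$

solves the complex form of (16). With $z$ from A), the series $(1-2i\epsilon\partial_x)^{-1}z(\hat w,\bar w)=w+\cdots$ linearizes (23). Its denominators are products of $1+2\epsilon K^x$ and sums of $x$ or $y$ components of wave vectors. So it is regular, and (i) and (ii) follow as in Step 1.

For the limit, replace $\partial_y$ by $\partial_x+\delta\,\partial_y$ and take $A_2=-A_1=1/2\delta$. With $u$ as in (8), Eqs. (23b) give, up to $O(\delta^2)$,

$$U_x/U=-\delta\epsilon\rho,\qquad\theta=\epsilon E/U+\delta(\epsilon F-u),\qquad\chi=\epsilon E/U+\delta u.$$

As $\delta\to0$, the right side of (23a) tends to

$$\mathbf S\wedge\mathbf S_{xy}+u\mathbf S_x+\frac\epsilon2\big(E\,\mathbf S_y-F\,\mathbf S_x-\rho\,\mathbf S\wedge\mathbf S_x\big).$$

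The last bracket vanishes identically, by (1) and (2), so the limit is (8). Each factor in the denominators of the linearizing series tends to a nonzero polynomial of degree one. The limiting series is therefore regular and linearizes (8). This proves Theorem 2 and completes the proof of Theorem 1. ∎

**D) The isotropic Heisenberg ferromagnet and higher dimensions**

For the pure ferromagnet $V=0$ and $T=4k_1\cdot k_2$, the classical magnon scattering amplitude [15], which does not vanish on resonance. Theorem 1 says which scalar fields can remove the obstruction. When $A$ is the identity, the only choice in the class (3) is the Ishimori field with $\sigma^2=1$, up to a rotation of the plane.

In higher dimensions no choice works. Define (3) in the same way, with the invariants $\partial_i\mathbf S\cdot\partial_j\mathbf S$ and $\mathbf S\cdot(\partial_i\mathbf S\wedge\partial_j\mathbf S)$.

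**Theorem 3.** In three or more space dimensions, no equation (3) with nondegenerate $A$ has any of the properties (i)-(iii).

Proof: By the argument of Step 1, each property makes $N$ regular. Step 2 shows that $V$ has a polar hypersurface. It also shows that, for generic $p$ on this hypersurface, the hyperplane $p^\perp$ is one of the finitely many polar components. So $p$ lies on one of finitely many lines, and these cannot fill a hypersurface. ∎

To conclude, the triad of [3] and the integrals $K_1,K_2$ are available for every motion (3), but only five of these motions are integrable. The triad therefore does not imply integrability. The integrable examples of [3], together with the real form (7), exhaust the class, and each has the infinite family of integrals $I_f$. Equation (23) joins the Ishimori and Myrzakulov equations in one family and shows that the linearity of the constraints is essential in Theorem 1. We have not classified equations with nonlinear or time dependent constraints, or with degenerate $A$, such as M-VIII.

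We end with a comparison to the induced surfaces of Konopelchenko [16]. Equations (18) build a surface $\Phi$ from solutions of a two dimensional linear problem and its adjoint, and $\Phi_t=\mathcal B\Phi$ is a deformation of his type. In example C) this surface lies on the unit sphere of $\mathbb C^2$, and its Hopf projection is the tangent $\mathbf S$ of the moving curve. The curve and surface descriptions thus give the same motion there. The map $w\mapsto\hat w$ is a Miura transformation of the kind studied for complex Davey-Stewartson type systems in [17]. We have not found the real isotropic equation (23) in the literature.
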